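\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sm}{\setminus}

\title{A decomposition theorem for graphs with no $k$-wheel\\ and an optimal bound on their chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-wheel consists of a cycle and a node outside the cycle with at least $k$ neighbors on it. We prove that for every $k\ge 3$, a graph with no $k$-wheel as a subgraph is $k$-colorable. This settles a conjecture of Aboulker that was known only for $k=3,4$. The proof rests on a decomposition theorem: for $k\ge4$, such a graph has a node of degree less than $k$, or is the complete bipartite graph $K_{k,k}$, or has two nodes whose removal cuts off a $K_{k-1,k-1}$.

We prove both results in a local form that applies to all graphs. It follows that graphs with no $k$-wheel are $k$-choosable, and that every 3-connected graph of minimum degree at least 4, other than $K_{d,d}$, has a node $v$ whose neighbors all lie on one cycle avoiding $v$.
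\end{abstract}

\section{Motivation}

Graphs are finite, with no loops or parallel edges. Paths and cycles may have chords. For $k\ge3$, a \emph{$k$-wheel} is formed by a cycle and a further node, the \emph{center}, that has at least $k$ neighbors on the cycle. A graph is \emph{$k$-wheel-free} if no subgraph of it, induced or not, is a $k$-wheel. Our main result, Theorem~\ref{th:main}, lists four configurations, one of which appears in every graph. It is stated in Section~\ref{s:main} and proved in Section~\ref{s:proof}.

\medskip

The first reason to look for such a theorem is a coloring problem. The clique $K_{k+1}$ is a $k$-wheel. Must every graph that needs $k+1$ colors contain a $k$-wheel? Call two nodes \emph{twins} if they have the same neighborhood. Thomassen and Toft~\cite{TT} proved that a 3-wheel-free graph has twins or a node of degree at most~2, and is therefore 3-colorable; see also~\cite{AHT}. Aboulker~\cite{Ab} conjectured that $k$-wheel-free graphs are $k$-colorable for every $k$. He proved the case $k=4$, by finding twins or a node of degree at most~3.

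For $k\ge5$, the best bound that we know of is $k+1$. It comes from an argument of Turner~\cite{Tu}, which shows that a $k$-wheel-free graph has a node of degree at most $k$ (see~\cite{Ab,AHT} for this formulation). Degrees alone cannot give more, because $K_{k,k}$ is $k$-wheel-free. We prove the conjecture in Section~\ref{s:color}. Our proof also gives list colorings, with the size of each list depending only on the wheels centered at its node. The bound $k$ is attained by $K_k$. It matters that all subgraphs are excluded: Davies~\cite{Da} showed that triangle-free graphs with no \emph{induced} wheel can have arbitrarily large chromatic number.

\medskip

A second reason is to understand when Turner's bound on the degree is tight. We show in Section~\ref{s:dec} that for $k\ge 4$, the graph $K_{k,k}$ is essentially the only cause. In particular, it is the only 3-connected $k$-wheel-free graph of minimum degree at least~$k$. For $k=4$ and 4-connected graphs, this is in~\cite{Ab}.

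\medskip

A third reason is an analogy. Trotignon and Vu\v skovi\'c~\cite{TV} studied graphs with no cycle with a unique chord, a class in which no node has three neighbors on a chordless cycle. They color these graphs through a decomposition theorem. To prove it, they fix a rigid subgraph, such as a maximal complete bipartite subgraph, and show that the components of the rest can attach to it in very few ways. So the graph is basic or has a simple cutset. Our proof has a similar shape: Claims~\ref{c:last}--\ref{c:nbrs} produce a complete bipartite subgraph, and the later claims control the attachments and produce the cutset.

To find the complete bipartite subgraph we use the rotations of P\'osa~\cite{Po}. Choosing a path according to the neighbors of its last node is a classical device; see~\cite{Tu}, and~\cite{DMTT} for a recent use. Here we maximize the position of the first neighbor of a node, over all paths that contain its neighborhood and \emph{avoid} the node. This forces every rotation to end in that neighborhood.

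\section{The main theorem}\label{s:main}

We write $N(v)$ for the neighborhood of a node $v$. A \emph{square} is a chordless cycle of length~4. We need three configurations in a graph $G$.

\begin{itemize}
\item A \emph{hub} is a node $v$ of degree at least 3 such that some cycle of $G\sm v$ contains all of $N(v)$.

\item A \emph{cubic square} is a square whose four nodes have degree 3 in $G$.

\item For $d\ge3$, a \emph{$d$-end} consists of disjoint sets $A,B$ of $d-1$ nodes each, and two distinct nodes $x,y\notin A\cup B$, such that
\[
N(a)=B\cup\{y\}\ \text{ for all } a\in A,\qquad
N(b)=A\cup\{x\}\ \text{ for all } b\in B .
\]
Its \emph{interior} is $A\cup B$.
\end{itemize}

So a $d$-end induces $K_{d,d}$, possibly without the edge $xy$, and only $x$ and $y$ can have neighbors outside it. The interior of a 3-end is a cubic square.

\begin{theorem}\label{th:main}
Let $G$ be a graph on at least two nodes and let $r$ be a node of $G$. Then $V(G)\sm\{r\}$ contains a node of degree at most~2, or a hub, or a cubic square, or the interior of a $d$-end for some $d\ge4$.
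\end{theorem}

Degrees and configurations in this statement all refer to $G$. For $k$-wheel-free graphs we obtain the following, which is derived in Section~\ref{s:dec}.

\begin{theorem}\label{th:k}
Let $k\ge3$ and let $G$ be a non-empty $k$-wheel-free graph of minimum degree at least $k$. If $k=3$ then $G$ has a cubic square. If $k\ge4$ then $G$ has a $k$-end.
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

Suppose that every node other than $r$ has degree at least 3 and is not a hub. We look for one of the last two outcomes. If $r$ is isolated, we delete it and let any other node play its role. So we may assume that $r$ has a neighbor.

For nodes $s,t$ of a path $P$, we denote by $sPt$ the subpath of $P$ traversed from $s$ to $t$, in whichever direction is needed.

A \emph{pair} $(u,P)$ consists of a path $P=x_0\dots x_n$ with $x_0=r$ and a node $u\notin V(P)$ with $N(u)\subseteq V(P)$. Its \emph{index} is the least $i$ such that $x_i\in N(u)$. Pairs exist: if a path $Q$ starts at $r$ and cannot be extended at its last node $v$, then $(v,Q\sm v)$ is a pair. A pair is \emph{extremal} if its index is as large as possible and, subject to this, its path is as long as possible.

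Let $(u,P)$ be an extremal pair, of index $p$. We put
\[
z=x_p,\qquad Z=x_0\dots x_p,\qquad Z^-=Z\sm z,\qquad w=x_n,\qquad d=\deg(u).
\]
We call $Z$ the \emph{stem} of the pair. The path $Z^-$ may be empty. Since $d\ge3$, we have $n\ge p+2$. The claims below are proved for an arbitrary extremal pair, and we shall also apply them to other extremal pairs with the same stem.

\begin{claim}\label{c:index}
If a path begins with $Z$, avoids a node $v$ and contains $N(v)$, then $v$ has a neighbor in $Z$.
\end{claim}

\begin{proof}
Otherwise $v$ and this path form a pair of index larger than $p$.
\end{proof}

\begin{claim}\label{c:route}
Let $Q$ be a path that begins with $Z$ and whose last node $v$ is not in $Z$.
\begin{enumerate}
\item[(a)] There is a path from $v$ to $Z$ whose interior is disjoint from $Q$.
\item[(b)] If $V(Q)=V(P)\cup\{u\}$ and no such path ends in $Z^-$, then $(v,Q\sm v)$ is an extremal pair with stem $Z$.
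\end{enumerate}
\end{claim}

\begin{proof}
Extend $Q$ at its last node for as long as possible. Let $Q'$ be the resulting path and $v'$ its last node. By Claim~\ref{c:index}, $v'$ has a neighbor in $Z$, and (a) follows. Under the assumption of (b), this neighbor can only be $z$. So $(v',Q'\sm v')$ is a pair of index $p$, and $Q'\sm v'$ has at most as many nodes as $P$. Hence $Q'=Q$ and the pair is extremal.
\end{proof}

\begin{claim}\label{c:last}
The node $w$ is adjacent to $u$, has no neighbor in $Z$, and has no neighbor outside $V(P)\cup\{u\}$. If $w$ is adjacent to $x_j$, then $u$ is adjacent to $x_{j+1}$.
\end{claim}

\begin{proof}
If $w$ is adjacent to $x_i$ with $i\le p$, then the cycle $x_i\dots x_nx_i$ shows that $u$ is a hub. A neighbor of $w$ outside $V(P)\cup\{u\}$ could be appended to $P$, contrary to extremality. If $w$ is not adjacent to $u$, then $w$ and the path $P\sm w$ contradict Claim~\ref{c:index}.

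Now let $w$ be adjacent to $x_j$, so that $j>p$. The path
\[
x_0\dots x_j\,x_n\,x_{n-1}\dots x_{j+1},
\]
called the \emph{rotation of $P$ at $x_j$}, begins with $Z$ and has the same nodes as $P$. So it forms an extremal pair with $u$. By the first part of the claim, its last node $x_{j+1}$ is adjacent to $u$.
\end{proof}

Let $z=b_0,b_1,\dots,b_{d-1}=w$ be the neighbors of $u$ in their order along $P$, and put $B=\{b_1,\dots,b_{d-1}\}$. For $1\le i\le d-1$, the \emph{segment} $I_i$ is the subpath of $P$ strictly between $b_{i-1}$ and $b_i$.

\begin{claim}\label{c:seg}
Every segment is non-empty. If $g_i$ denotes the last node of $I_i$, then $N(w)=\{u,g_1,\dots,g_{d-1}\}$.
\end{claim}

\begin{proof}
Suppose that some $I_i$, possibly empty, contains no neighbor of $w$. In $P$, replace $I_i$ by $u$ and then delete $w$. The result is a path that begins with $Z$, avoids $w$ and contains $N(w)$. This contradicts Claims~\ref{c:index} and~\ref{c:last}. So every segment contains a neighbor of $w$. By Claim~\ref{c:last}, every neighbor of $w$ on $P$ immediately precedes a node of $B$, and the claim follows.
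\end{proof}

We denote by $f_i$ the first node of $I_i$.

\begin{claim}\label{c:nbrs}
For $1\le j\le d-1$,
\[
N(b_j)=\{u,\ g_1,\dots,g_j,\ f_{j+1},\dots,f_{d-1}\}.
\]
If $d\ge4$, then $f_i=g_i$ for all $i\ge2$, so $N(b)=\{u,g_1,\dots,g_{d-1}\}$ for all $b\in B$.
\end{claim}

\begin{proof}
For $j=d-1$ the formula is Claim~\ref{c:seg}. For $j\le d-2$, let $P_j$ be the rotation of $P$ at $g_j$. Its last node is $b_j$. The segments of $(u,P_j)$ are $I_1,\dots,I_j$, followed by the reverses of $I_{d-1},\dots,I_{j+1}$. So Claim~\ref{c:seg} applied to $(u,P_j)$ gives the formula.

Let $d\ge4$. The first node of $B$ along $P_2$ is $b_1$. Applying the formula to $(u,P)$ and to $(u,P_2)$ yields
\[
\{u,g_1,f_2,f_3,\dots,f_{d-1}\}=N(b_1)=\{u,g_1,f_2,g_3,\dots,g_{d-1}\}.
\]
The segments are disjoint, so each segment from the third on has one node. The same then holds for $(u,P_1)$. The last segment of that pair is the reverse of $I_2$, and it has number $d-1\ge3$. So $I_2$ has one node too.
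\end{proof}

We now study how the rest of the graph attaches to this structure. Let $K_i$ be the component of $G\sm(Z\cup B\cup\{u\})$ that contains $I_i$.

\begin{claim}\label{c:comp}
The components $K_1,\dots,K_{d-1}$ are pairwise distinct.
\end{claim}

\begin{proof}
Otherwise $G\sm(Z\cup B\cup\{u\})$ has a path $S$ that joins two of $g_1,\dots,g_{d-1}$ and contains none of the others. If $d=3$, consider the path $Z\,u\,b_1\,g_1Sg_2$. If $d\ge4$, start with $Z\,u\,b_1\,S$, and continue by alternating between $b_2,\dots,b_{d-2}$ and the $d-3$ nodes $g_i$ that are not in $S$. This is possible by Claim~\ref{c:nbrs}. In both cases the path begins with $Z$, avoids $w$ and contains $N(w)$, contrary to Claims~\ref{c:index} and~\ref{c:last}.
\end{proof}

An \emph{escape} from a node $v$ of a segment is a path from $v$ to $Z^-$ whose interior is disjoint from $V(P)\cup\{u\}$. If $v\in I_i$, then all nodes of the escape except the last are in $K_i$. For $1\le i\le d-1$, let
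\[
Q_i=x_0Pb_{i-1}\ u\ wPf_i .
\]
This path begins with $Z$, and its node set is $V(P)\cup\{u\}$.

\begin{claim}\label{c:closed}
Suppose that there is no escape from $f_i$. Then:
\begin{enumerate}
\item[(a)] $(f_i,Q_i\sm f_i)$ is an extremal pair with stem $Z$, and $z\in N(f_i)\subseteq\{z\}\cup B\cup I_i$;
\item[(b)] if $f_i=g_i$, then $N(g_i)=B\cup\{z\}$;
\item[(c)] if $i\ge2$, then $f_i=g_i$.
\end{enumerate}
\end{claim}

\begin{proof}
The pair is extremal with stem $Z$ by Claim~\ref{c:route}(b). So $f_i$ is adjacent to $z$, has no neighbor in $Z^-$, and has all its neighbors in $V(P)\cup\{u\}$. It is not adjacent to $u$, and by Claim~\ref{c:comp} it has no neighbor in another segment. This gives (a). Part (b) follows from (a) and Claim~\ref{c:nbrs}.

If (c) fails, then $d=3$ and $i=2$ by Claim~\ref{c:nbrs}. Along $Q_2$, the first neighbor of $f_2$ after $z$ is $b_1$. So the first segment of the pair $(f_2,Q_2\sm f_2)$ is $I_1$. By Claim~\ref{c:seg}, the last node of $Q_2\sm f_2$ is adjacent to $g_1$. That node is in $I_2$, which contradicts Claim~\ref{c:comp}.
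\end{proof}

\begin{claim}\label{c:open}
We may assume that for every extremal pair there is an escape from $f_j$ for some $j\ge2$.
\end{claim}

\begin{proof}
Suppose that $(u,P)$ has no such escape. By Claim~\ref{c:closed}, for every $i\ge2$ we have $f_i=g_i$ and $N(g_i)=B\cup\{z\}$. Also $N(u)=B\cup\{z\}$. By Claim~\ref{c:nbrs}, the sets $A=\{u,g_2,\dots,g_{d-1}\}$ and $B$ form a $d$-end with $x=g_1$ and $y=z$. Its interior avoids $r$, because $r\in Z$. If $d=3$, this interior is a cubic square. So the theorem holds.
\end{proof}

\begin{claim}\label{c:first}
If no node of $K_1$ has a neighbor in $Z^-$, then $N(g_1)=B\cup\{z\}$.
\end{claim}

\begin{proof}
There is no escape from $f_1$, so by Claim~\ref{c:closed}(b) it is enough to prove $f_1=g_1$. Suppose not. Then $f_1$ has no neighbor in $B$, by Claim~\ref{c:nbrs}. By Claim~\ref{c:closed}(a), all its neighbors other than $z$ are in $I_1$, and the reverse of $I_1$ is the final part of $Q_1$. So all segments of the extremal pair $(f_1,Q_1\sm f_1)$, except the first, lie in $I_1$.

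This pair has the same stem as $(u,P)$ and covers the same set $V(P)\cup\{u\}$. By Claim~\ref{c:open} applied to it, there is an escape from a node of $I_1$. So some node of $K_1$ has a neighbor in $Z^-$, a contradiction.
\end{proof}

The next two claims complete the proof.

\begin{claim}\label{c:big}
If $d\ge4$, then $G$ has a $d$-end whose interior avoids $r$.
\end{claim}

\begin{proof}
Say that $K_i$ is \emph{attached} if one of its nodes has a neighbor in $Z^-$. We first prove:

\smallskip
\noindent(1) \emph{There are no distinct $i,j,l$ such that $K_i$ and $K_j$ are attached and $z$ has a neighbor in $K_l$.}
\smallskip

Otherwise there is a path from $g_i$ to $g_j$ in $K_i\cup Z^-\cup K_j$, and a path from $u$ to $g_l$ in $\{u,z\}\cup K_l$. View each of the other $d-4$ nodes among $g_1,\dots,g_{d-1}$ as a path of length zero. By Claim~\ref{c:comp}, we have $d-2\ge 2$ disjoint paths. They avoid $B$, they cover $N(w)$, and their ends are adjacent to all of $B$. The nodes $b_1,\dots,b_{d-2}$ link them into a cycle. So $w$ is a hub, a contradiction. This proves~(1).

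By Claim~\ref{c:open}, $K_j$ is attached for some $j\ge2$. Since $z$ is adjacent to $f_1\in K_1$, (1) shows that no $K_i$ with $i\ge2$ and $i\ne j$ is attached. By Claim~\ref{c:closed}, $N(g_i)=B\cup\{z\}$ for all these $i$. There is at least one such $i$, because $d\ge4$. Using it as $l$ in (1), we see that $K_1$ is not attached. So $N(g_1)=B\cup\{z\}$ by Claim~\ref{c:first}.

Hence $A=\{u\}\cup\{g_i : i\ne j\}$ and $B$ form a $d$-end with $x=g_j$ and $y=z$. Its interior is disjoint from $Z$, and so avoids $r$.
\end{proof}

\begin{claim}\label{c:three}
If $d=3$, then $u\,b_1\,g_1\,b_2$ is a cubic square that avoids $r$.
\end{claim}

\begin{proof}
We have $N(u)=\{z,b_1,b_2\}$, $N(b_1)=\{u,g_1,f_2\}$ and $N(b_2)=\{u,g_1,g_2\}$. So the four nodes induce a square disjoint from $Z$, and it remains to prove that $g_1$ has degree~3. By Claim~\ref{c:first}, we may assume that some node of $K_1$ has a neighbor in $Z^-$.

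\smallskip
\noindent(1) \emph{No path from $z$ to $Z^-$ goes through $g_1$ and has its interior in $K_1$.}
\smallskip

Suppose that $F$ is such a path. By Claim~\ref{c:open}, there is an escape $R$ from $f_2$. Start at $u$, go to $z$, follow $F$, move along $Z^-$ to the end of $R$, and follow $R$ back to $f_2$. Then follow $I_2$ to $g_2$, and return to $u$ through $b_2$. Since $K_1\ne K_2$, this is a cycle. It contains $u,g_1,f_2$ and avoids $b_1$, so $b_1$ is a hub, a contradiction. This proves~(1).

\smallskip
\noindent(2) \emph{No cycle goes through $z$ and $g_1$ and has all its nodes other than $z$ in $K_1$.}
\smallskip

Suppose that $C$ is such a cycle. Take a shortest path from $Z^-$ to $C\sm z$ with interior in $K_1$. Continue it along $C$ to $z$, in a direction that passes through $g_1$. This contradicts (1), and so proves~(2).

\smallskip
Now suppose that $g_1$ has a neighbor $h$ other than $b_1$, $b_2$ and its predecessor on $P$. Then $h\in Z\cup K_1$. Note that $g_1$ is the only node of $K_1$ with a neighbor in $B\cup\{u\}$. So a path that starts in $K_1$ and avoids $g_1$ stays in $K_1$ until it meets $Z$.

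If $h\in Z$, then $zPg_1\,h$ contradicts (1) or (2).

If $h\in K_1\sm I_1$, apply Claim~\ref{c:route}(a) to the path $x_0Pg_1\,h$. We obtain a path $R$ from $h$ to $Z$ that is disjoint from $I_1$. Then $zPg_1$ followed by $R$ contradicts (1) or (2).

If $h\in I_1$, let $h^+$ be the successor of $h$ on $P$, so that $h^+\ne g_1$. Apply Claim~\ref{c:route}(a) to the path $x_0Ph\ g_1Ph^+$. We obtain a path $R$ from $h^+$ to $Z$ that meets $I_1$ only in $h^+$. Then $zPh\ g_1Ph^+$ followed by $R$ contradicts (1) or (2).

So $h$ does not exist, and $g_1$ has degree~3.
\end{proof}

The proof of Theorem~\ref{th:main} is complete.

\section{Decomposition and connectivity}\label{s:dec}

We first determine which wheels are centered in a $d$-end.

\begin{lemma}\label{l:end}
Let $v$ be a node in the interior of a $d$-end of $G$. Then some cycle of $G\sm v$ contains $d-1$ neighbors of $v$, but $v$ is not a hub.
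\end{lemma}

\begin{proof}
By symmetry, assume $v\in A$. Put $A'=(A\sm\{v\})\cup\{x\}$. The set $A'\cup B$ induces $K_{d-1,d-1}$, which has a cycle through all of $B$. Conversely, let $C$ be any cycle of $G\sm v$ that contains $B$. It has $2(d-1)$ edges incident with $B$, and they all go to $A'$. Since $|A'|=d-1$, we get $V(C)=A'\cup B$. So $C$ misses the neighbor $y$ of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:k}]
Apply Theorem~\ref{th:main} with any node $r$. There is no node of degree at most~2. There is no hub, since it would be the center of a $k$-wheel. A cubic square is possible only when $k=3$. If $G$ has a $d$-end with $d\ge4$, then $d\ge k$ by the assumption on degrees, and $d-1<k$ by Lemma~\ref{l:end}. So $d=k$.
\end{proof}

\begin{theorem}\label{th:dec}
Let $k\ge4$ and let $G$ be a non-empty $k$-wheel-free graph. Then $G$ has a node of degree at most $k-1$, or $G$ is $K_{k,k}$, or $G$ has a cutset $\{x,y\}$ such that some component of $G\sm\{x,y\}$ is $K_{k-1,k-1}$. In the last two cases, $G$ has $k-1$ pairwise twins of degree $k$.
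\end{theorem}

\begin{proof}
If the minimum degree is at least $k$, then $G$ has a $k$-end by Theorem~\ref{th:k}, and the nodes of $A$ are pairwise twins. If $G$ has a node outside the $k$-end, then $\{x,y\}$ is the required cutset. Otherwise $xy$ is an edge, because $x$ has degree at least $k$, and $G$ is $K_{k,k}$.
\end{proof}

In particular, for $k\ge4$ the only 3-connected $k$-wheel-free graph of minimum degree at least $k$ is $K_{k,k}$. More generally:

\begin{theorem}\label{th:3conn}
Let $G$ be a 3-connected graph of minimum degree at least~4. Then $G$ has at least two hubs, or $G$ is $K_{d,d}$ for some $d$.
\end{theorem}

\begin{proof}
Suppose that $G$ has at most one hub. Apply Theorem~\ref{th:main}, taking this hub as $r$ if it exists. We obtain a $d$-end with $d\ge4$. By 3-connectivity, it contains every node of $G$. If $xy$ is not an edge, then $N(x)=B$ and $N(y)=A$. A Hamiltonian cycle of the interior then shows that $x$ and $y$ are both hubs. So $xy$ is an edge and $G$ is $K_{d,d}$.
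\end{proof}

Neither assumption of Theorem~\ref{th:3conn} can be weakened. For connectivity, arrange at least two copies of $K_{d,d}$ minus an edge $xy$ in a ring, and join the node $x$ of each copy to the node $y$ of the next. This graph is $d$-regular and 2-connected. Interior nodes are not hubs, by Lemma~\ref{l:end}. After deleting the node $x$ of a copy, the node $y$ of that copy separates two neighbors of $x$. So $x$ is not a hub, and by symmetry neither is $y$.

For the degree, start from a 3-connected cubic graph. Replace every node by a $K_{2,3}$, whose three nodes of degree~2 receive one of the old edges each. The result is cubic and 3-connected, and it has no hub.

\section{Coloring}\label{s:color}

For a node $v$ of $G$, let $\sigma(v)$ be the largest number of neighbors of $v$ on a cycle of $G\sm v$, or $0$ if there is no such cycle. For $k\ge 3$, a graph is $k$-wheel-free if and only if $\sigma(v)\le k-1$ for all $v$. Given a list $L(v)$ of colors for every node $v$, an \emph{$L$-coloring} is a proper coloring in which every node gets a color from its list. A graph is \emph{$k$-choosable} if it has an $L$-coloring whenever all lists have size $k$.

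We use the fact that a square is 2-choosable~\cite{ERT}. Indeed, if the four lists are equal, then two colors can alternate. Otherwise, number the nodes $v_1,\dots,v_4$ around the square so that $L(v_1)\ne L(v_4)$. Give $v_1$ a color outside $L(v_4)$, and color $v_2,v_3,v_4$ greedily.

\begin{theorem}\label{th:list}
Let $G$ be any graph. If $|L(v)|\ge\max\{3,\sigma(v)+1\}$ for every node $v$, then $G$ has an $L$-coloring.
\end{theorem}

\begin{proof}
We use induction on the number of nodes, the case of at most one node being trivial. Deleting nodes does not increase $\sigma$, so every proper induced subgraph of $G$ has an $L$-coloring. Apply Theorem~\ref{th:main}.

If $v$ has degree at most~2 or is a hub, then $|L(v)|>\deg(v)$. So an $L$-coloring of $G\sm v$ extends to $v$.

Otherwise $G$ has a square $C$ such that $|L(v)|\ge\deg(v)$ for every node $v$ of $C$. For a cubic square this is clear. For a $d$-end, take any square in the interior: its nodes have degree $d$, and they satisfy $\sigma(v)\ge d-1$ by Lemma~\ref{l:end}. Take an $L$-coloring of $G\sm C$. Every node $v$ of $C$ has $\deg(v)-2$ colored neighbors, so at least two colors of $L(v)$ remain available. Hence the coloring extends to $C$.
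\end{proof}

Aboulker's conjecture is a special case.

\begin{theorem}\label{th:color}
For every $k\ge3$, every $k$-wheel-free graph is $k$-choosable, and in particular $k$-colorable.
\end{theorem}

\begin{proof}
Lists of size $k$ satisfy the assumption of Theorem~\ref{th:list}.
\end{proof}

Finally, the coloring can be found in a time that does not depend on $k$. Here $n$ and $m$ denote the numbers of nodes and edges.

\begin{theorem}
Given $k\ge3$ and a $k$-wheel-free graph $G$, a $k$-coloring of $G$ can be computed in time ${\cal O}(n(n+m))$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:k}, every non-empty induced subgraph of $G$ has a node of degree less than $k$, or twins (when $k\ge4$), or a cubic square (when $k=3$). Each can be found in time ${\cal O}(n+m)$. Twins are found by radix sorting the adjacency lists. A cubic square is found by a search of depth two from every node of degree~3, through nodes of degree~3.

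Delete the node of small degree, or one of the twins, or the square, and color the rest recursively. A node of small degree then takes a free color, a twin takes the color of the other twin, and a square is colored as in Theorem~\ref{th:list}. There are at most $n$ rounds.
\end{proof}

\end{document}
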